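\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\LN{\Lambda_{\rm NC}}
\def\KZ{{\rm K}_{Z\gamma\gamma}}
\def\cW{{\cal W}}
\def\cT{{\cal T}}
\def\cS{{\cal S}}
\def\cP{{\cal P}}

\begin{document}

\title{$Z\to\gamma\gamma$ decay in the all-loop finite $\theta$-linear gauge sector\\
of the noncommutative standard model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the $Z\to\gamma\gamma$ width in a gauge sector of the noncommutative standard model whose $\theta$-linear part is finite to all loop orders. The gauge sector used for this decay so far was reported to be one-loop finite for the freedom parameter $a=3$. We show that the reported divergence is incomplete. For every $a$, the action is renormalizable if and only if its two mixed Abelian--non-Abelian couplings vanish. This confines the $Z\gamma\gamma$ coupling, which could previously be zero, to $0.136<|\KZ|<0.194$. For $a=3$, a limit of $10^{-8}$ on the branching ratio then implies $\LN>1.6$ TeV for all admissible trace weights, in place of $1.0$ TeV for an assumed coupling. For nonzero mixed couplings we give an extension that is renormalizable to all loops, and its leading-logarithm width.
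\end{abstract}

\maketitle

In this work we derive the rate of the decay $Z\to\gamma\gamma$ from the requirement that the gauge sector of the noncommutative standard model (NCSM) be renormalizable. The requirement turns out to fix the rate, at a given noncommutativity scale and freedom parameter, to within a factor of about two.

The underlying space has coordinates with
\be
[\hat x^\mu,\hat x^\nu]=ih\theta^{\mu\nu},\qquad h=\LN^{-2},
\ee
where the constant antisymmetric tensor $\theta^{\mu\nu}$ is dimensionless. We write $\vec E_\theta=(\theta^{01},\theta^{02},\theta^{03})$ and $\vec B_\theta=(\theta^{23},\theta^{31},\theta^{12})$. The Seiberg-Witten map \cite{SW} expresses a gauge theory on this space through ordinary fields, and in this way the NCSM was built in \cite{Calmet,Aschieri}. Since $\theta^{\mu\nu}$ breaks rotational invariance, the Landau-Yang theorem \cite{LY} no longer excludes $Z\to\gamma\gamma$ \cite{MPR,Behr,Dup}.

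Our starting point is the result of Buri\'c, Latas, Radovanovi\'c and Trampeti\'c \cite{BLRT}. They computed the width for a family of actions with a freedom parameter $a$, and selected $a=3$ because the $\theta$-linear one-loop divergence found in \cite{BRT} vanishes there. Taking $|\KZ|=0.05$ for the $Z\gamma\gamma$ coupling and a sensitivity of $10^{-8}$ in the branching ratio, they obtained $\LN\gtrsim1$ TeV. The tree-level width was later extended to all orders in $\theta$ \cite{Horvat}. The coupling, however, can lie anywhere between $-0.340$ and $0.095$ \cite{Dup}. As stressed in \cite{Horvat}, it can vanish, so the decay gave no bound valid throughout the model.

We first show that the action of \cite{BLRT} is not finite at $a=3$, and find exactly when it is renormalizable. We then show that this condition keeps $\KZ$ away from zero. As in \cite{BLRT,BRT}, we work to first order in $\theta$, and renormalizability refers to the gauge sector without matter loops.

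Expanded in ordinary fields, the action is \cite{BLRT,BRT,LRT}
\be
S_{\rm gauge}=\sum_{i=1}^6C_i\,\Tr_i\int d^4x\,\Big[-\tfrac12F_{\mu\nu}F^{\mu\nu}
+h\theta^{\mu\nu}\Big(\tfrac a4F_{\mu\nu}F_{\rho\sigma}-F_{\mu\rho}F_{\nu\sigma}\Big)F^{\rho\sigma}\Big].
\label{action}
\ee
The traces run over the representations of $e_R$, $L_L$, $u_R$, $d_R$, $Q_L$ and the Higgs doublet, with weights $C_i>0$. The kinetic terms are correctly normalized if
\be
\frac1{g'^2}=2C_1+C_2+\tfrac83C_3+\tfrac23C_4+\tfrac13C_5+C_6,\qquad
\frac1{g^2}=C_2+3C_5+C_6,\qquad
\frac1{g_s^2}=C_3+C_4+2C_5 .
\label{norm}
\ee
Let $f$, $B^i$ and $G^b$ be the field strengths of ${\rm U}(1)_Y$, ${\rm SU}(2)_L$ and ${\rm SU}(3)_C$. For any of them, call it $X^b$, define
\be
O_{\mu\nu\rho\sigma}=X^b_{\mu\nu}X^b_{\rho\sigma},\qquad
R_{\mu\rho}=\eta^{\nu\sigma}O_{\mu\nu\rho\sigma},\qquad
S=\eta^{\mu\rho}R_{\mu\rho},
\ee
\be
{\cal L}[X]=\theta^{\mu\nu}f^{\rho\sigma}\Big(\tfrac a4\,\eta_{\mu\rho}\eta_{\nu\sigma}S-2\eta_{\mu\rho}R_{\nu\sigma}
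+\tfrac a2\,O_{\mu\nu\rho\sigma}-O_{\mu\rho\nu\sigma}\Big).
\label{LX}
\ee
The $\theta$-linear Lagrangian is then
\be
{\cal L}^\theta=h\Big(\tfrac13g'^3\kappa_1{\cal L}[f]+g'g^2\kappa_2{\cal L}[B]+g'g_s^2\kappa_3{\cal L}[G]\Big),
\label{Ltheta}
\ee
with
\be
\begin{split}
\kappa_1&=-C_1-\tfrac14C_2+\tfrac89C_3-\tfrac19C_4+\tfrac1{36}C_5+\tfrac14C_6,\\
\kappa_2&=\tfrac14(-C_2+C_5+C_6),\qquad
\kappa_3=\tfrac16(2C_3-C_4+C_5).
\end{split}
\label{kappa}
\ee
Following \cite{BLRT,BRT} we omit the term $d^{bcd}G^bG^cG^d$. It contains no $f$, does not mix with (\ref{Ltheta}) at first order in $\theta$, and does not contribute to the decay. Its one-loop divergence is proportional to the term itself for $a=1$ and $a=3$ \cite{LRT}.

We decompose $O$ as one does a curvature tensor. Put
\be
(Y\wedge\eta)_{\mu\nu\rho\sigma}=Y_{\mu\rho}\eta_{\nu\sigma}-Y_{\nu\rho}\eta_{\mu\sigma}-Y_{\mu\sigma}\eta_{\nu\rho}+Y_{\nu\sigma}\eta_{\mu\rho}.
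\ee
With $T_{\mu\nu}=R_{\mu\nu}-\frac14\eta_{\mu\nu}S$ and $P_{\mu\nu\rho\sigma}=O_{[\mu\nu\rho\sigma]}$ we have
\be
O=W+\tfrac12\,T\wedge\eta+\tfrac1{24}S\,\eta\wedge\eta+P,\qquad
O_{\mu\rho\nu\sigma}-O_{\mu\sigma\nu\rho}=(O-3P)_{\mu\nu\rho\sigma}.
\label{dec}
\ee
The first equation defines the Weyl-like part $W$. The second is the cyclic identity. There are accordingly four invariants,
\be
\cW=\theta^{\mu\nu}f^{\rho\sigma}W_{\mu\nu\rho\sigma},\quad
\cT=\theta^{\mu\nu}f_\mu{}^{\sigma}T_{\nu\sigma},\quad
\cS=\theta^{\mu\nu}f_{\mu\nu}S,\quad
\cP=\theta^{\mu\nu}f^{\rho\sigma}P_{\mu\nu\rho\sigma}.
\ee
Contraction with $\theta^{\mu\nu}f^{\rho\sigma}$ turns $O$ into $\cW+2\cT+\frac16\cS+\cP$, and $\eta_{\mu\rho}R_{\nu\sigma}$ into $\cT+\frac14\cS$. Hence
\be
{\cal L}[X]=\frac{a-1}2\,\cW+(a-3)\,\cT+\frac{4a-7}{12}\,\cS+\frac{a+2}2\,\cP .
\label{four}
\ee

We now compute the one-loop divergence of a mixed term $h\kappa{\cal L}[X]$, where $X$ belongs to ${\rm SU}(N)$ with coupling $g_N$. Until Eq.~(\ref{RG}) the gauge couplings are absorbed into the potentials. At $\theta=0$ the Abelian field is free, so at first order in $\theta$ it enters only as the external factor $f^{\rho\sigma}(x)$. What we need is therefore the divergence of $\langle O(x)\rangle$ in ordinary Yang-Mills theory. In the background-field gauge this is a local gauge-invariant polynomial of dimension four. It is thus quadratic in $X$ and has no derivatives, so its value on constant backgrounds in a Cartan subalgebra determines it for all backgrounds and all $f(x)$.

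We pass to Euclidean signature, $\eta\to\delta$, and denote the quantum field by $q_\mu$. The background field strengths in the adjoint representation, $\Omega_{\mu\nu}=[D_\mu,D_\nu]$, commute with each other and with $D_\mu$. Their components and colour trace are
\be
\Omega^{bd}_{\mu\nu}=f^{bcd}X^c_{\mu\nu},\qquad
\tr\,\Omega_{\mu\nu}\Omega_{\rho\sigma}=-NO_{\mu\nu\rho\sigma},\qquad
\tr\,(\Omega^2)_{\mu\rho}=NR_{\mu\rho}.
\label{traces}
\ee
In the Feynman gauge the fluctuation operator is $-D^2\delta_{\mu\nu}-2\Omega_{\mu\nu}$. The propagator is therefore
\be
\langle q_\mu q_\nu\rangle=g_N^2\int d\tau\;e^{\tau D^2}\big(e^{2\tau\Omega}\big)_{\mu\nu},
\label{prop}
\ee
where the last factor describes the magnetic moment of the gauge boson. The ghosts do not couple to $\theta$. The part of $O$ quadratic in $q$ is
\be
(D_\mu q_\nu-D_\nu q_\mu)^b(D_\rho q_\sigma-D_\sigma q_\rho)^b
+f^{bcd}\big(X^b_{\mu\nu}q^c_\rho q^d_\sigma+X^b_{\rho\sigma}q^c_\mu q^d_\nu\big).
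\label{O2}
\ee

To average it we use Schwinger's constant-field method \cite{Schwinger}. Let $k=\langle x|e^{\tau D^2}|x\rangle$ and $Q_{\mu\nu}=\langle x|D_\mu e^{\tau D^2}D_\nu|x\rangle$. These do not depend on $x$, so $D_\mu$ may be moved cyclically, and $Q^T-Q=\Omega k$. From $[D^2,D_\mu]=-2\Omega_{\mu\nu}D_\nu$ we also get $Q^T=e^{-2\tau\Omega}Q$. Together with $dk/d\tau=Q_{\mu\mu}$, this gives
\be
Q=-\frac{\Omega\,k}{1-e^{-2\tau\Omega}}=-\frac k{2\tau}\Big(1+\tau\Omega+\frac{\tau^2}3\Omega^2+\dots\Big),\qquad
k=\frac1{(4\pi\tau)^2}\Big(1-\frac{\tau^2}{12}(\Omega^2)_{\lambda\lambda}+\dots\Big).
\ee
The logarithmic divergence is proportional to
\be
\ell=\frac{g_N^2}{(4\pi)^2}\int\frac{d\tau}\tau=\frac{g_N^2}{(4\pi)^2}\ln\frac{M^2}{\mu^2},
\ee
where $M$ is the cutoff. In $4-\epsilon$ dimensions $\ell=2g_N^2/[(4\pi)^2\epsilon]$. Keeping the terms of second order in $\Omega$ and using (\ref{traces}), we find
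\be
\begin{split}
\langle (D_\mu q_\nu)^b(D_\rho q_\sigma)^b\rangle
&=-g_N^2\int d\tau\;\tr\,Q_{\mu\rho}\big(e^{2\tau\Omega}\big)_{\nu\sigma}\\
&\to\frac\ell2\,\tr\Big[-\tfrac1{12}(\Omega^2)_{\lambda\lambda}\delta_{\mu\rho}\delta_{\nu\sigma}
+\tfrac13(\Omega^2)_{\mu\rho}\delta_{\nu\sigma}
+2\delta_{\mu\rho}(\Omega^2)_{\nu\sigma}+2\Omega_{\mu\rho}\Omega_{\nu\sigma}\Big]\\
&=N\ell\,\Big[\tfrac16T_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\rho}R_{\nu\sigma}-O_{\mu\rho\nu\sigma}\Big].
\end{split}
\label{DqDq}
\ee
Similarly $\langle q^c_\rho q^d_\sigma\rangle\to2\ell\,\Omega^{cd}_{\rho\sigma}$, so each of the last two terms of (\ref{O2}) gives $-2N\ell\,O_{\mu\nu\rho\sigma}$. Antisymmetrizing (\ref{DqDq}) in both index pairs and using (\ref{dec}), we obtain
\be
\begin{split}
\langle O\rangle_{\rm div}
&=N\ell\,\Big[\tfrac16T\wedge\delta+\big(T\wedge\delta+\tfrac14S\,\delta\wedge\delta\big)-2(O-3P)-4O\Big]\\
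&=-N\ell\,\Big[6W+\tfrac{11}3\cdot\tfrac12\,T\wedge\delta\Big].
\end{split}
\label{Odiv}
\ee
Both $S$ and $P$ have cancelled. By (\ref{four}), the divergent part of the effective action is
\be
\Gamma^\theta_{\rm div}=-N\ell\,h\kappa\int d^4x\,\Big[3(a-1)\,\cW+\frac{11}3(a-3)\,\cT\Big].
\label{div}
\ee

The coefficients in (\ref{Odiv}) can be checked against known results. The number $11N/3$ is the one in the $\beta$ function, as it must be for the energy-momentum tensor $T_{\mu\nu}/g_N^2$ to be finite. The number $6N$ follows from the second moment of the evolution kernel for linearly polarized gluons \cite{AM}. Twice their difference, $14N/3$, is the one-loop coefficient found by Colladay and McDonald for a constant Weyl-like Lorentz-violating coupling \cite{CM}.

Equation (\ref{div}) differs from Eq.~(3.21) of \cite{BRT}, which is Eq.~(7) of \cite{BLRT}. The difference can be located. If the factor $e^{2\tau\Omega}$ is dropped from (\ref{prop}), only the first term in the first line of (\ref{Odiv}) survives. In place of the integrand of (\ref{div}) one then finds
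\be
\frac N3\,\ell\,h\kappa\,(a-3)\,\cT
=\frac{2Ng_N^2}{3(4\pi)^2\epsilon}\,h\kappa\,(3-a)\,\theta^{\mu\nu}
\Big(\tfrac14f_{\mu\nu}X^b_{\rho\sigma}-f_{\mu\rho}X^b_{\nu\sigma}\Big)X^{b\,\rho\sigma}.
\ee
For $N=2$ and $N=3$ these are precisely the published terms, with their coefficients $4/3$ and $6/3$. The published divergence is thus the orbital part alone, the analogue of the $-\frac13$ in $\frac{11}3=4-\frac13$ \cite{Nielsen}. Indeed, the magnetic vertex is linear in the background field, and traces in which it occurs twice are missing from Eq.~(3.16) of \cite{BRT}. At $a=3$ the complete result is $-6N\ell\,h\kappa\int d^4x\,\cW$, which does not vanish.

We call the action (\ref{action}) renormalizable if its divergences can be absorbed into the weights $C_i$, the parameters $a$ and $h$, and covariant redefinitions of the fields. Our main statement is the following.

\emph{For every $a$, the action (\ref{action}) is one-loop renormalizable at first order in $\theta$ if and only if $\kappa_2=\kappa_3=0$. In that case its $\theta$-linear part receives no correction at any loop order.}

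To prove necessity, note first that no combination of $\cW$, $\cT$, $\cS$ and $\cP$ is a total derivative. This follows from the width (\ref{width}) below. That formula holds for any vertex of this form, and it is positive definite in the four coefficients in a frame where $\vec E_\theta$ and $\vec B_\theta$ are both nonzero. A covariant redefinition of the potential at order $\theta$ has the form $\theta DF$. It is linear in one field strength and cannot produce a term $fXX$.

The only available counterterm is therefore the variation of $h\kappa{\cal L}[X]$. With $x=\delta(h\kappa a)$ and $y=\delta(h\kappa)$, it reads
\be
\frac{x-y}2\,\cW+(x-3y)\,\cT+\frac{4x-7y}{12}\,\cS+\frac{x+2y}2\,\cP .
\ee
Since (\ref{div}) contains neither $\cS$ nor $\cP$, we need $4x-7y=x+2y=0$, that is $x=y=0$. So (\ref{div}) must itself vanish. This means $\kappa(a-1)=\kappa(a-3)=0$, and hence $\kappa=0$. The argument applies to ${\rm SU}(2)_L$ and ${\rm SU}(3)_C$ separately.

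Conversely, let $\kappa_2=\kappa_3=0$. The theory then splits into two ordinary Yang-Mills theories and an Abelian field with the single vertex ${\cal L}[f]$. A connected Abelian diagram of first order in $\theta$ has only one vertex. Its only possible loop is a massless tadpole, which vanishes. The usual counterterms for $1/g^2$ and $1/g_s^2$ can be absorbed into the weights at fixed $g'$ and $\kappa_i$, because Eqs.~(\ref{solve}) and (\ref{k1}) below determine the weights as linear functions of $1/g'^2$, $1/g^2$, $1/g_s^2$ and $\kappa_1$. This completes the proof.

It remains to see whether positive weights with $\kappa_2=\kappa_3=0$ exist, and what they imply for $\kappa_1$. Put $\Delta=1/g'^2-1/g^2$. For arbitrary weights, (\ref{norm}) and (\ref{kappa}) give
\be
\kappa_1-\kappa_2=-\frac\Delta2+\frac{20C_3+2C_4-14C_5}9<-\frac\Delta2+\frac{20}{9g_s^2}.
\label{ident}
\ee
The conditions $\kappa_2=\kappa_3=0$ read $C_2=C_5+C_6$ and $C_4=2C_3+C_5$. Then (\ref{norm}) becomes
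\be
C_3+C_5=\frac1{3g_s^2},\qquad C_6=\frac1{2g^2}-2C_5,\qquad C_1=\frac\Delta2-2C_3+C_5,
\label{solve}
\ee
and (\ref{ident}) reduces to
\be
\kappa_1=-\frac\Delta2+\frac{8C_3-4C_5}3 .
\label{k1}
\ee
As in \cite{Dup}, we fix the weights at the scale $M_Z$. With $\alpha=1/128$, $\sin^2\theta_W=0.2312$ and $\alpha_s=0.118$ we have $1/g'^2=7.831$, $1/g^2=2.355$ and $1/g_s^2=0.674$. Every choice of $C_3,C_5>0$ with $C_3+C_5=1/(3g_s^2)$ then makes all six weights positive. The $Z\gamma\gamma$ coupling \cite{Behr},
\be
\KZ=\tfrac12\big[g'^2\kappa_1+(g'^2-2g^2)\kappa_2\big],
\label{K}
\ee
therefore takes exactly the values
\be
\KZ=-\frac{1-\tan^2\theta_W}4+\frac{g'^2}{g_s^2}\,\zeta,\qquad-\frac29<\zeta<\frac49 .
\ee
Numerically,
\be
-0.194<\KZ<-0.136 .
\label{window}
\ee
Renormalizability thus excludes a vanishing coupling. It also excludes the value $|\KZ|=0.05$ used in \cite{BLRT}.

One can keep $\kappa_2$ or $\kappa_3$ nonzero at the price of leaving the form (\ref{action}). For each non-Abelian factor, replace $\kappa{\cal L}[X]$ by $z_\cW\cW+z_\cT\cT+z_\cS\cS+z_\cP\cP$ with four independent couplings. This action is renormalizable to all loops at first order in $\theta$. Indeed, $f$ is again an external factor at every loop order, and each of $W$, $T$, $S$ and $P$ is the only gauge-invariant operator of dimension four with its Lorentz and parity quantum numbers. Each is therefore renormalized multiplicatively, up to BRST-exact and equation-of-motion terms, which have no physical matrix elements \cite{JL}. At one loop (\ref{Odiv}) shows that $z_\cS$ and $z_\cP$ do not run, while
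\be
\mu\frac{dz_\cW}{d\mu}=12N\frac{g_N^2}{(4\pi)^2}\,z_\cW,\qquad
\mu\frac{dz_\cT}{d\mu}=\frac{22N}3\frac{g_N^2}{(4\pi)^2}\,z_\cT .
\label{RG}
\ee
Suppose that (\ref{action}) holds at a scale $\mu_0>M_Z$. At $M_Z$ the ${\rm SU}(2)_L$ terms $\cT$ and $\cW$ in (\ref{four}) are then multiplied by
\be
r_\cT=\frac{g^2(\mu_0)}{g^2(M_Z)},\qquad r_\cW=r_\cT^{\,18/11}.
\ee
For $\mu_0=1$ TeV, the running of the pure gauge theory gives $r_\cT=0.91$ and $r_\cW=0.86$.

We turn to the decay, and treat both cases together. To a real antisymmetric tensor $Y$ we assign the complex vector $Y_k=\frac12\epsilon_{kij}Y^{ij}+iY^{0k}$, and we denote its conjugate by a bar. Then $Y^{\mu\nu}Y'_{\mu\nu}=Y\cdot Y'+{\rm c.c.}$, and $\theta=\vec B_\theta+i\vec E_\theta$. The four invariants are
\be
\begin{aligned}
\cW&=(\theta\cdot X)(f\cdot X)-\tfrac13(\theta\cdot f)X^2+{\rm c.c.},&
\cT&=\tfrac12(\theta\cdot X)(\bar f\cdot\bar X)+{\rm c.c.},\\
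\cS&=(\theta\cdot f)(X^2+\bar X^2)+{\rm c.c.},&
\cP&=\tfrac16(\theta\cdot f)(X^2-\bar X^2)+{\rm c.c.}
\end{aligned}
\ee
Substituting $f=A\cos\theta_W-Z\sin\theta_W$ and $B^3=A\sin\theta_W+Z\cos\theta_W$ in (\ref{Ltheta}) and (\ref{four}), we get
\be
{\cal L}_{Z\gamma\gamma}=-\lambda\Big[u\,(\theta\cdot Z)A^2+2v\,(\theta\cdot A)(Z\cdot A)
+u'(\theta\cdot Z)\bar A^2+2v'(\theta\cdot A)(\bar Z\cdot\bar A)\Big]+{\rm c.c.}
\label{LZ}
\ee
Here $\lambda=eh\sin2\theta_W$, and
\be
\begin{aligned}
u&=\frac{a-1}4\Big[\KZ+(1-r_\cW)\kappa_2\,\frac{3g^2+g'^2}3\Big],&
u'&=\frac{a-3}4\Big[\KZ+(1-r_\cT)\kappa_2\,g^2\Big],\\
v&=\frac{a-1}4\Big[\KZ+(1-r_\cW)\kappa_2\,\frac{g^2-3g'^2}6\Big],&
v'&=\frac{a-3}4\Big[\KZ+(1-r_\cT)\kappa_2\,\frac{g^2-g'^2}2\Big],
\end{aligned}
\label{uv}
\ee
with $g$ and $g'$ taken at $M_Z$.

A $Z$ boson at rest with polarization $\epsilon$ has $Z=-\bar Z=M_Z\epsilon$, up to a phase. For a photon of definite helicity and energy $M_Z/2$, one of $A$ and $\bar A$ vanishes, and the other is $M_Z$ times a circular unit vector. Let the photons move along $\pm n$, and let $\xi$ be a circular vector with $\xi_i\bar\xi_j+\bar\xi_i\xi_j=\delta_{ij}-n_in_j$. Equal helicities correspond to $A_1=M_Z\xi$, $A_2=M_Z\bar\xi$, and opposite helicities to $A_1=\bar A_2=M_Z\xi$. Up to phases, the amplitudes are
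\be
\begin{split}
{\cal A}_{++}&=2\lambda M_Z^3\big[(u+v)\,\theta\cdot\epsilon-v\,(\theta\cdot n)(\epsilon\cdot n)-u'\,\bar\theta\cdot\epsilon\big],\\
{\cal A}_{+-}&=4\lambda M_Z^3\,v'\,(\vec E_\theta\cdot\xi)(\epsilon\cdot\xi).
\end{split}
\ee
The other two follow from $\theta\leftrightarrow\bar\theta$ and $\xi\leftrightarrow\bar\xi$. We sum over helicities, average over $\epsilon$ and $n$, and multiply by the phase-space factor $1/(32\pi M_Z)$ for identical photons. The result is
\be
\Gamma_{Z\to\gamma\gamma}=\frac\alpha9\frac{M_Z^5}{\LN^4}\sin^22\theta_W
\Big\{\big[2(u+v+u')^2+(u+u')^2+4v'^2\big]\vec E_\theta^{\,2}
+\big[2(u+v-u')^2+(u-u')^2\big]\vec B_\theta^{\,2}\Big\}.
\label{width}
\ee

For $\kappa_2=0$, or in the absence of running, this takes the tree-level form given in \cite{BLRT},
\be
\Gamma_{Z\to\gamma\gamma}=\frac\alpha4\frac{M_Z^5}{\LN^4}\sin^22\theta_W\,\KZ^2\,\rho,\qquad
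\rho=\frac{13a^2-50a+51}{18}\,\vec E_\theta^{\,2}+\frac{a^2+2a+3}{18}\,\vec B_\theta^{\,2}.
\label{rho}
\ee
We normalize $\vec E_\theta^{\,2}+\vec B_\theta^{\,2}=1$. Then $\rho=1$ for $a=3$, and $\rho\ge\frac13$ for $a=1$. The two fractions in $\rho$ have the minima $\frac{19}{117}$ and $\frac19$, so $\rho\ge\frac19$ for every $a$. With $M_Z=91.19$ GeV and $\Gamma_Z=2.495$ GeV, the branching ratio is $3.51\times10^{-6}\,\KZ^2\,\rho\,({\rm TeV}/\LN)^4$. In the finite gauge sector, (\ref{window}) therefore gives
\be
6.5\times10^{-8}\;<\;\frac{BR(Z\to\gamma\gamma)}{\rho}\Big(\frac{\LN}{\rm TeV}\Big)^4\;<\;1.33\times10^{-7}.
\label{BR}
\ee

In the extended sector with $\kappa_2\neq0$, the running removes the tree-level zero of the width. Suppose that (\ref{width}) vanishes, with $\vec E_\theta$ and $\vec B_\theta$ both nonzero. Then $u=v=u'=v'=0$. But (\ref{uv}) gives
\be
u-v=\frac{5(a-1)}{24}(1-r_\cW)(g^2+g'^2)\kappa_2,\qquad
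u'-v'=\frac{a-3}8(1-r_\cT)(g^2+g'^2)\kappa_2 .
\ee
Hence $\kappa_2=0$, and then $\kappa_1=0$ by (\ref{uv}) and (\ref{K}). This contradicts (\ref{ident}) whenever its right-hand side is negative at $\mu_0$, as it is for $\mu_0$ up to at least 1 TeV. For $a=3$ the conclusion holds for every nonzero $\theta$. This statement is at leading-logarithm accuracy, and we draw no numerical bound from it.

Table \ref{tab} converts limits on the branching ratio into bounds on $\LN$ by means of (\ref{BR}). The first two rows use measured limits \cite{L3,CDF}. The last two use the LHC sensitivities assumed in \cite{BLRT} and are projections. As in that paper, we use the unpolarized width and make no correction for detector acceptance.

\begin{table}[h]
\caption{Lower bounds on $\LN$ in TeV. The last three columns hold for all weights of the finite gauge sector and all orientations of $\theta$.}
\label{tab}
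\begin{ruledtabular}
\begin{tabular}{lcccc}
Limit on $BR(Z\to\gamma\gamma)$ & $a=3$, $|\KZ|=0.05$ assumed & $a=3$ & $a=1$ & any $a$\\
\hline
$5.2\times10^{-5}$ (L3) & 0.11 & 0.19 & 0.14 & 0.11\\
$1.46\times10^{-5}$ (CDF) & 0.16 & 0.26 & 0.20 & 0.15\\
$10^{-8}$ (projected) & 0.97 & 1.6 & 1.2 & 0.92\\
$10^{-10}$ (projected) & 3.1 & 5.1 & 3.8 & 2.9\\
\end{tabular}
\end{ruledtabular}
\end{table}

The bounds depend only mildly on the scale at which the weights are fixed. With the standard-model couplings at 1.5 TeV, $1/g'^2\simeq7.59$, $1/g^2\simeq2.47$ and $1/g_s^2\simeq0.93$, the largest value of (\ref{k1}) moves from $-2.14$ to $-1.74$. This lowers the bounds by 10\%.

We close with a list of the results and their relation to earlier work.

(A) The one-loop divergence of the mixed terms is (\ref{div}). It vanishes for no value of $a$, contrary to \cite{BLRT,BRT}. The failure of renormalizability at $a=1$ was already noted in \cite{BRT}, and a similar failure in ${\rm U}(N)$ super Yang-Mills theory at finite $N$ was found in \cite{MT}. The anomalous dimensions behind (\ref{div}) are known from other settings \cite{AM,CM}. What is new is their consequence for the NCSM.

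(B) The gauge sector is renormalizable exactly when $\kappa_2=\kappa_3=0$, and its $\theta$-linear part is then finite to all loops. Tamarit obtained one-loop renormalizable ${\rm U}(1)$ and ${\rm SU}(N)$ models by choosing the trace so that all cubic $\theta$-linear couplings vanish \cite{Tamarit}. With the positive weights of the NCSM only the mixed couplings vanish, and the Abelian one cannot.

(C) For $a=3$, the rate in the finite sector is 7 to 15 times that estimated in \cite{BLRT}. The bound on $\LN$ is higher by a factor of 1.65 and no longer rests on a chosen coupling. For given $a$ and orientation of $\theta$, a measured rate would now determine $\LN$ itself to about $\pm9\%$, where previously it determined only $|\KZ|/\LN^2$. For the extended sector, (\ref{uv}) and (\ref{width}) give the width with its leading logarithms.

(D) We make no claim about higher orders in $\theta$ or about the theory with matter loops, which also renormalize the weights \cite{MTmatter}. Low-energy tests of Lorentz invariance can give much stronger limits \cite{MPR,Carroll}, but these involve the noncommutative couplings of matter. The bounds in Table \ref{tab} follow from the gauge sector alone.

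\begin{thebibliography}{99}

\bibitem{SW} N.~Seiberg and E.~Witten, JHEP {\bf 9909}, 032 (1999) [hep-th/9908142].

\bibitem{Calmet} X.~Calmet, B.~Jur\v{c}o, P.~Schupp, J.~Wess and M.~Wohlgenannt, Eur.\ Phys.\ J.\ C {\bf 23}, 363 (2002) [hep-ph/0111115].

\bibitem{Aschieri} P.~Aschieri, B.~Jur\v{c}o, P.~Schupp and J.~Wess, Nucl.\ Phys.\ B {\bf 651}, 45 (2003) [hep-th/0205214].

\bibitem{LY} L.~D.~Landau, Dokl.\ Akad.\ Nauk SSSR {\bf 60}, 207 (1948); C.~N.~Yang, Phys.\ Rev.\ {\bf 77}, 242 (1950).

\bibitem{MPR} I.~Mocioiu, M.~Pospelov and R.~Roiban, Phys.\ Lett.\ B {\bf 489}, 390 (2000) [hep-ph/0005191].

\bibitem{Behr} W.~Behr, N.~G.~Deshpande, G.~Duplan\v{c}i\'c, P.~Schupp, J.~Trampeti\'c and J.~Wess, Eur.\ Phys.\ J.\ C {\bf 29}, 441 (2003) [hep-ph/0202121].

\bibitem{Dup} G.~Duplan\v{c}i\'c, P.~Schupp and J.~Trampeti\'c, Eur.\ Phys.\ J.\ C {\bf 32}, 141 (2003) [hep-ph/0309138].

\bibitem{BLRT} M.~Buri\'c, D.~Latas, V.~Radovanovi\'c and J.~Trampeti\'c, Phys.\ Rev.\ D {\bf 75}, 097701 (2007) [hep-ph/0611299].

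\bibitem{BRT} M.~Buri\'c, V.~Radovanovi\'c and J.~Trampeti\'c, JHEP {\bf 0703}, 030 (2007) [hep-th/0609073].

\bibitem{Horvat} R.~Horvat, A.~Ilakovac, D.~Kekez, J.~Trampeti\'c and J.~You, J.\ Phys.\ G {\bf 41}, 055007 (2014) [arXiv:1204.6201].

\bibitem{LRT} D.~Latas, V.~Radovanovi\'c and J.~Trampeti\'c, Phys.\ Rev.\ D {\bf 76}, 085006 (2007) [hep-th/0703018].

\bibitem{Schwinger} J.~Schwinger, Phys.\ Rev.\ {\bf 82}, 664 (1951).

\bibitem{AM} X.~Artru and M.~Mekhfi, Z.\ Phys.\ C {\bf 45}, 669 (1990).

\bibitem{CM} D.~Colladay and P.~McDonald, Phys.\ Rev.\ D {\bf 75}, 105002 (2007) [hep-ph/0609084]; arXiv:0712.2055.

\bibitem{Nielsen} N.~K.~Nielsen, Am.\ J.\ Phys.\ {\bf 49}, 1171 (1981).

\bibitem{JL} S.~D.~Joglekar and B.~W.~Lee, Ann.\ Phys.\ {\bf 97}, 160 (1976).

\bibitem{L3} M.~Acciarri {\it et al.} [L3 Collaboration], Phys.\ Lett.\ B {\bf 353}, 136 (1995).

\bibitem{CDF} T.~Aaltonen {\it et al.} [CDF Collaboration], Phys.\ Rev.\ Lett.\ {\bf 112}, 111803 (2014) [arXiv:1311.3282].

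\bibitem{MT} C.~P.~Mart\'{\i}n and C.~Tamarit, arXiv:0907.2437.

\bibitem{Tamarit} C.~Tamarit, arXiv:0910.5195.

\bibitem{MTmatter} C.~P.~Mart\'{\i}n and C.~Tamarit, arXiv:0706.4052.

\bibitem{Carroll} S.~M.~Carroll, J.~A.~Harvey, V.~A.~Kosteleck\'y, C.~D.~Lane and T.~Okamoto, Phys.\ Rev.\ Lett.\ {\bf 87}, 141601 (2001) [hep-th/0105082].

\end{thebibliography}

\end{document}
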